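\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\begin{document}

\begin{center}
\textbf{\LARGE Spectral types and algebraic independence of higher order $q$-Painlev\'e transcendents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The connection preserving deformations of Fuchsian linear $q$-difference equations are nonlinear systems of $q$-Painlev\'e type. We find all algebraic relations between generic solutions of these systems, for all reduced indivisible spectral types with at least four accessory parameters, when $q$ and the exponents are generic. The solutions are algebraically independent unless two of them are related by $q$-middle convolutions and similar transformations of the linear equation. In particular, the nonlinear system determines its linear equation up to these transformations, and the families of such systems are classified by weighted Dynkin diagrams.
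\end{abstract}

\section{Introduction}

This paper shows that a generic $q$-Painlev\'e system of order at least four determines the linear equation from which it arises, up to $q$-middle convolution and a short list of similar operations. The question comes from the differential case, which we recall first.

Katz \cite{K} introduced addition and middle convolution for Fuchsian systems. These operations keep the number of accessory parameters, and by Haraoka and Filipuk \cite{HF} they keep the isomonodromic deformation equation. Painlev\'e-type equations can therefore be listed by spectral types modulo Katz's operations, as was done in dimension four in \cite{KNS}. Such a list is a classification only if different entries give different nonlinear equations. For the classical Painlev\'e equations with generic parameters, this follows from theorems on algebraic independence of solutions \cite{Ni,NP,Na}. For the autonomous limits of the four-dimensional equations, Nakamura and Rains \cite{NR} showed that the nonlinear system determines its generic spectral curve.

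For $q$-difference equations, spectral types, the rigidity index and the $q$-middle convolution are due to Sakai and Yamaguchi \cite{SY}. Connection preserving deformations give the $q$-Painlev\'e VI equation \cite{JS} and many systems of higher order \cite{Sa2,Su,Ka}. The systems of order two are classified by rational surfaces \cite{Sa1}. Rains \cite{R} constructed the deformations for arbitrary local data, together with equivalences between them that come from transformations of the linear equation. We prove the converse: in order at least four there are no other equivalences, and no other algebraic relations between generic solutions. We now fix the setting.

\begin{defi}[spectral type]\label{type}
Let $I=I_1\sqcup I_2\sqcup I_3\sqcup I_4$ be a finite set, and let $\alpha=(m_i)_{i\in I}$ be positive integers with
\[
\sum_{I_1}m_i=\sum_{I_3}m_i=m,\qquad \sum_{I_2}m_i=\sum_{I_4}m_i=n .
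\]
Let $s=(s_i)\in(\C^*)^I$, where the $s_i$ are distinct within $I_1\cup I_3$ and within $I_2\cup I_4$. The equation
\[
u(qx)=A(x)u(x),\qquad A\in\mathrm{GL}_m(\C(x)),
\]
has spectral type $\alpha$ and exponents $s$ if the following hold.
\begin{itemize}
\item[(a)] $A(0)$ and $A(\infty)$ are finite and diagonalizable. Their eigenvalues are the $s_i$ with $i\in I_1$ and $i\in I_3$ respectively, with multiplicities $m_i$.
\item[(b)] The poles of $A^{-1}$ and of $A$ are the $s_i$ with $i\in I_2$ and $i\in I_4$ respectively. They are simple, with residues of rank $m_i$.
\end{itemize}
\end{defi}

We always assume that $\alpha$ is indivisible, that is, $\gcd(m_i)=1$. Put $e_i=1$ on $I_1\cup I_4$ and $e_i=-1$ on $I_2\cup I_3$. Taking the determinant of $A$ gives the Fuchs relation $\prod s_i^{e_im_i}=1$. We identify equations that differ by a scaling $A(x)\mapsto c'A(cx)$. The solutions $s$ of the Fuchs relation, modulo scalings, form a torus $T$. Its lattice of cocharacters is
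\[
\Lambda=\Bigl\{\lambda\in\Z^I\ ;\ \sum m_i\lambda_i=0\Bigr\}\Big/\bigl\langle 1_{I_1}-1_{I_3},\ 1_{I_2}-1_{I_4}\bigr\rangle,
\qquad s\,t^{\lambda}=(s_it^{e_i\lambda_i}).
\]
We call $s$ \emph{generic} if its coordinates on $T$ are algebraically independent over $\Q(q)$. Let $M_s$ be the variety of matrices $A$ of type $(\alpha,s)$ modulo constant conjugation. It does not depend on $q$. After clearing denominators, the rigidity index of \cite{SY} becomes
\[
\mathrm{idx}=\sum_{i\in I}m_i^2-2mn=:2-2g .
\]

\begin{defi}[basic type, diagram]
Let $\mu_j=\max_{i\in I_j}m_i$. We call $\alpha$ \emph{basic} if
\[
g\ge2,\qquad \mu_1+\mu_3\le n,\qquad \mu_2+\mu_4\le m .
\]
The \emph{diagram} of $\alpha$ is the following weighted tree. Two adjacent vertices have weights $m$ and $n$. For $j=1,3$, let $k_1\ge\dots\ge k_r$ be the numbers $m_i$, $i\in I_j$, and attach to the first vertex a leg with $r-1$ vertices of weights $m-k_1,\ m-k_1-k_2,\ \dots,\ k_r$. For $j=2,4$, attach a leg to the second vertex in the same way, with $n$ in place of $m$.
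\end{defi}

If one of the last two inequalities fails, an addition or a $q$-middle convolution lowers $m+n$. Thus the basic types are the types with $\mathrm{idx}<0$ at which Katz's reduction stops.

Let $\alpha$ be basic, $q$ transcendental and $s$ generic. We shall see in Section 3 that $M_s$ is irreducible of dimension $2g$. For $\lambda\in\Lambda$, a general $A\in M_s$ is rationally gauge equivalent to a unique point of $M_{sq^\lambda}$. This defines a birational map $S_\lambda:M_s\dashrightarrow M_{sq^\lambda}$, the \emph{Schlesinger transformation}.

\begin{defi}[$q$-Painlev\'e system]\label{system}
Let $q\in\C$ be transcendental, $\alpha$ basic, $s$ generic and $\tau\in\Lambda\setminus\{0\}$. The $q$-Painlev\'e system $\cP(\alpha,s,\tau)$ is the system of order $2g$
\[
A(qt)=S_\tau\bigl(A(t)\bigr),\qquad A(t)\in M_{st^\tau}.
\]
A solution $A$ in a difference field extension of $(\C(t),\,t\mapsto qt)$ is \emph{generic} if $\C(t)(A)$ has transcendence degree $2g$ over $\C(t)$.
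\end{defi}

The function field of $M_{st^\tau}$ provides a generic solution. Next we list the transformations of the linear equation. Each comes with a birational map $w$ of the $(x,y)$-plane, which will describe its effect on spectral curves.

\begin{defi}[elementary transformations]\label{elem}\
\begin{itemize}
\item[(E1)] \emph{Addition.} For $a=s_i$ and $b=s_j$ with $i\in I_2$, $j\in I_4$,
\[
A'=\frac{x-b}{x-a}\,A,\qquad w(x,y)=\Bigl(x,\ \frac{x-b}{x-a}\,y\Bigr).
\]
\item[(E2)] \emph{Duality.} $A'={}^tA^{-1}$ and $w(x,y)=(x,1/y)$.
\item[(E3)] \emph{$q$-Fourier transformation.} Write $A=A_\infty+P(x-L)^{-1}Q$ with $L$ of the minimal size $n$. Then
\[
A'=L+Q(x^{-1}-A_\infty)^{-1}P,\qquad w(x,y)=(1/y,\ x).
\]
\item[(E4)] \emph{Rotation.} Suppose that $A$ has only one pole $b$, and write $(x-b)A=A_0+A_1x$. For an eigenvalue $c$ of $A_1$,
\[
A'=\frac{A_0^{-1}(x-A_1)}{x-c},\qquad w(x,y)=\Bigl(\frac{(x-b)y}{x},\ \frac1{(x-b)y-cx}\Bigr).
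\]
\end{itemize}
A \emph{word} is a composition of these transformations and of relabelings within the $I_j$. We use the same letter $w$ for its action on types, exponents and matrices. A \emph{standard transformation} from $\cP(\alpha,s,\tau)$ to $\cP(\alpha',s',\tau')$ is a map $S_\lambda\circ w$ such that $\alpha'=w(\alpha)$ and $s't^{\tau'}=w(st^\tau)q^\lambda$.
\end{defi}

\begin{rem}
The kernel $k(x,z)=(q^{\nu+1}z/x;q)_\infty/(qz/x;q)_\infty$ of \cite{SY} defines a transform $\widehat\Phi(x)=\int k(x,z)\Phi(z)\,d_qz/z$. If $y$ denotes the $q$-shift, then
\[
\widehat{y\Phi}=y\widehat\Phi,\qquad (y-q^\nu)\,\widehat{x\Phi}=x(y-1)\widehat\Phi .
\]
This is an addition with the roles of $x$ and $y$ exchanged. Accordingly we call $(\mathrm{E3})^{-1}\circ(\mathrm{E1})\circ(\mathrm{E3})$ a \emph{$q$-middle convolution}. Decompositions of this kind appear in \cite{R,AN}.\ $\square$
\end{rem}

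Standard transformations carry generic solutions to generic solutions (Proposition \ref{equiv}). Our aim is to show that they account for all relations. Section 2 studies the family of spectral curves of a given type, and recovers the type from their Jacobians. Section 3 identifies the $q$-Painlev\'e system, at roots of unity, with a translation on these Jacobians. Section 4 contains the proofs of the following three theorems. Solutions are always taken in a common difference field.

\begin{theo}[algebraic relations]\label{A}
Let $A$ and $A'$ be generic solutions of $q$-Painlev\'e systems $\cP$ and $\cP'$. If $\C(t)(A)$ and $\C(t)(A')$ are not algebraically independent over $\C(t)$, then $A'=\psi(A)$ for a standard transformation $\psi$ from $\cP$ to $\cP'$.
\end{theo}

\begin{theo}[algebraic independence]\label{B}
Let $A^{(1)},\dots,A^{(r)}$ be generic solutions of $q$-Painlev\'e systems of orders $2g_1,\dots,2g_r$. If no two of them are related by a standard transformation, then they generate a field of transcendence degree $2g_1+\dots+2g_r$ over $\C(t)$.
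\end{theo}

\begin{theo}[classification]\label{Cl}
Every birational equivalence over $\C(t)$ between two $q$-Painlev\'e systems is a standard transformation. Two basic types give birationally equivalent systems, for suitable exponents and directions, if and only if their diagrams are isomorphic as weighted graphs.
\end{theo}

For example, the $q$-Garnier system \cite{Sa2} and the matrix $q$-Painlev\'e VI system \cite{Ka} of order $2g\ge4$ have the types
\[
(1,1;\ 1^{g+1};\ 1,1;\ 1^{g+1})\quad\text{and}\quad(g,g;\ g,g;\ g,g-1,1;\ g,g).
\]
Their diagrams differ. So for generic $q$ and exponents their generic solutions are algebraically independent, whichever directions $\tau,\tau'$ are chosen.

\begin{rem}
The hypotheses in Definition \ref{system} are used in the proofs. We make no claim for algebraic $q$, special exponents, divisible types or non-generic solutions. No independence is assumed between the exponents of different systems.

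The description of difference equations by sheaves on rational surfaces, including the case of roots of unity, is due to Rains \cite{R}. Section 3 works out the special case that we need. Curvatures at roots of unity go back to Di Vizio \cite{DV}, and integrals of this kind for Painlev\'e equations are studied in \cite{JR}. The recovery of a surface from a symplectic family of Jacobians follows an idea of Hurtubise \cite{Hu}. The step that makes these tools apply to the nonautonomous problem is Lemma \ref{frob}, which compares roots of unity of orders $\ell$ and $\ell p$ in characteristic $p$.\ $\square$
\end{rem}

\section{Spectral curves of a given type}

This section is about curves on a rational surface, and $q$ plays no role in it. We take $s$ generic.

Let $X=X_s$ be the blow-up of $\PP^1\times\PP^1$ at the points
\[
(0,s_i)\ (i\in I_1),\quad (s_i,0)\ (i\in I_2),\quad(\infty,s_i)\ (i\in I_3),\quad(s_i,\infty)\ (i\in I_4).
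\]
Let $E_i$ be the exceptional curves, and $F,G$ the classes of $x=\text{const}$ and $y=\text{const}$. Let $D_1,\dots,D_4$ be the strict transforms of $x=0$, $y=0$, $x=\infty$, $y=\infty$, so that $D_j^2=-|I_j|$. Put
\[
D=\sum D_j,\quad U=U_s=X\setminus D,\quad \Omega=\frac{dx}x\wedge\frac{dy}y,\quad \beta=nF+mG-\sum m_iE_i .
\]
The divisor of $\Omega$ is $-D$, and $\beta\cdot D_j=0$, $\beta^2=2g-2$.

A class $aF+bG-\sum c_iE_i$ has intersection $b-\sum_{I_j}c_i$ with $D_j$ for $j=1,3$, and $a-\sum_{I_j}c_i$ for $j=2,4$. If these numbers vanish, its restriction to $D$ is trivial exactly when $\prod s_i^{e_ic_i}=1$. This is the condition for four polynomials on the sides, with the prescribed zeros, to match at the corners. Since $s$ is generic, we obtain
\begin{equation}\label{gen}
\cO(\beta)|_D\ \text{is trivial, and every complete curve in $U$ has class in }\Z_{>0}\,\beta .
\end{equation}

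\begin{defi}
A type $\alpha$ is \emph{ample} if $\beta^2>0$ and $\beta\cdot\Gamma>0$ for every irreducible curve $\Gamma\not\subset D$.
\end{defi}

\begin{lem}
A basic type is ample.
\end{lem}

\begin{proof}
We have $\beta\cdot E_i=m_i>0$. Any other irreducible curve $\Gamma\not\subset D$ has class $aF+bG-\sum c_iE_i$ with $a,b,c_i\ge0$. Then
\[
\beta\cdot\Gamma=ma+nb-\sum m_ic_i\ \ge\ b(n-\mu_1-\mu_3)+a(m-\mu_2-\mu_4)+\sum_j\mu_j\,\Gamma\cdot D_j .
\]
This is positive if $\Gamma$ meets $D$. Otherwise \eqref{gen} applies.
\end{proof}

In the rest of Sections 2 and 3, all types are ample. Note that $m,n\ge2$, and that $D$ is negative definite by the Hodge index theorem. Part (i) of the next lemma is a special case of \cite{Ha}.

\begin{lem}\label{family}\
\begin{itemize}
\item[\rm(i)] The curves of class $\beta$ in $U$ form an affine space $B=B_s$ of dimension $g$. They are integral of arithmetic genus $g$, and the general one is smooth. The universal curve $\cC\subset U\times B$ is an affine bundle over the complement of a finite subset of $U$.
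\item[\rm(ii)] Let $J$ be the Jacobian of the generic curve over $K=\C(B)$. Then $\lambda\mapsto\cO(\sum\lambda_iE_i)$ is an isomorphism $\Lambda\to J(K)$.
\item[\rm(iii)] $\cC$ is simply connected. The mixed Hodge structure $H^2(\cC,\Q)=H^2(U,\Q)$ is an extension of $\Q(-2)$ by copies of $\Q(-1)$. A regular $2$-form on $\cC$ with logarithmic poles at infinity is a multiple of $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(i) As $\beta$ is nef and big, $H^1(\beta-D)=0$ and $h^0(\beta-D)=g$. Hence the sections of $\cO(\beta)$ that extend a fixed trivialization on $D$ form an affine space of dimension $g$. Their zero curves are integral by \eqref{gen}. For such a curve $C$, the map $H^0(\beta)\to H^0(\omega_C)$ is onto and $\omega_C$ is globally generated. So $|\beta|$ has no base point and Bertini's theorem applies. The fibre of $\cC$ over $z\in U$ is an affine hyperplane in $B$, unless $|\beta|$ sends $z$ to the same point as $D$, in which case it is empty. By ampleness there are only finitely many such $z$.

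(ii) The complement of $\bigcup E_i$ in $U$ is the torus. So $\mathrm{Pic}\,\cC=\mathrm{Pic}\,U$ is $\Z^I$ modulo the divisors of $x$ and $y$. All fibres of $\cC\to B$ are integral, so the divisors on $\cC$ that do not dominate $B$ are principal. Thus $\mathrm{Pic}\,U$ is the Picard group of the generic curve. It contains a class of degree one, so its part of degree zero is all of $J(K)$.

(iii) The curves $E_i$ kill both generators of the fundamental group of the torus. The structure of $H^2$ is given by the exact sequence
\[
0\to H^2(X,\Q)/\langle D_j\rangle\to H^2(U,\Q)\to H_1(D,\Q)(-2)\to0 .
\]
By \cite{De}, the logarithmic $2$-forms map isomorphically onto the Hodge piece $F^2H^2(\cC,\C)$, which has dimension one.
\end{proof}

The uniqueness of $\Omega$ has strong consequences for the Jacobians. The argument for (ii) below is modelled on one for compact Lagrangian fibrations \cite{GV}.

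\begin{lem}\label{jac}\
\begin{itemize}
\item[\rm(i)] Over a general point of each divisorial component of the discriminant in $B$, the curve has exactly one node. The vanishing cycles generate $H_1(C,\Z)$ of a smooth member $C$.
\item[\rm(ii)] The endomorphism ring of $J$ over $\overline K$ is $\Z$.
\item[\rm(iii)] There is no curve in $B$ whose general members are smooth with mutually isogenous Jacobians.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\widetilde C\to U$ be the normalization of a general member of such a component. Let $\tilde g\le g-1$ be its genus and $R$ the zero divisor of its differential. At a general point, the tangent space of a family of reduced curves of constant geometric genus injects into the sections of the normal sheaf modulo torsion \cite{AC}. The form $\Omega$ identifies this sheaf with $\omega_{\widetilde C}(-R)$. So $g-1\le h^0(\omega_{\widetilde C}(-R))\le\tilde g$. Hence $\tilde g=g-1\ge1$ and $R=0$, and the only singularity is a node.

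Let $B_1\subset B$ be the locus of curves with at most one node. Its complement has codimension at least two. A homomorphism $H_1(C,\Z)\to\Z/\ell$ that kills all vanishing cycles is invariant under monodromy, and defines a section of $R^1\pi_*(\Z/\ell)$ on $B_1$, where $\pi:\cC\to B$. Both $H^1(\pi^{-1}B_1,\Z/\ell)$ and $H^2(B_1,\Z/\ell)$ vanish. By the Leray sequence the section is zero.

(ii) The monodromy group is generated by transvections, so its Zariski closure is connected. Therefore every endomorphism over $\overline K$ is defined over $K$. It is then a combination of correspondences given by prime divisors in $\cC\times_B\cC$ that dominate both factors. Let $p_1,p_2$ be the projections to $\cC$ from a resolution of such a divisor. They are proper and generically finite.

The endomorphism $p_{1*}p_2^*$ of $H^2(\cC,\Q)$ acts on the quotient $\Q(-2)$ by a rational number $c$. Hence $p_{1*}p_2^*\Omega=c\,\Omega$ as logarithmic forms. Contracting $\Omega$ with lifts of tangent vectors of $B$ gives an isomorphism $T_bB\to H^0(\omega_{C_b})$, and this contraction commutes with pull-back and trace. So the correspondence acts on $H^0(\omega_{C_b})$ as multiplication by $c$.

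(iii) An isogeny class contains only countably many principally polarized abelian varieties. By Torelli's theorem the family over such a curve would be isotrivial. After a finite base change we get a dominant morphism $C\times\Gamma\to U$, where $C,\Gamma$ are smooth curves and $C$ is complete. The weights of $H^2(C\times\Gamma)$ are at most $3$, so the image of $H^2(U)$ is of type $(1,1)$. The pull-back of $\Omega$ is then a nonzero logarithmic form with zero cohomology class, which is impossible.
\end{proof}

We now recover the surface from the Jacobians. Primes refer to a second pair $(\alpha',s')$.

\begin{prop}\label{torelli}
Suppose that an isomorphism $B\cong B'$ is given under which $J$ and $J'$ are isogenous over $K$. Then it is induced by an isomorphism $f:U\to U'$.
\end{prop}

\begin{proof}
Let $H_1,H_1'$ be the first integral homology groups of corresponding smooth curves. The isogeny identifies $H_1\otimes\Q$ with $H_1'\otimes\Q$, compatibly with monodromy and Hodge structures. By Lemma \ref{jac}(ii) the intersection forms satisfy $\langle\ ,\ \rangle'=c\langle\ ,\ \rangle$ with $c>0$.

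The nodal curves are irreducible and the total spaces $\cC,\cC'$ are smooth. So the two discriminants have the same divisorial components, and each local monodromy is a transvection
\[
v\mapsto v+\langle v,\delta\rangle\delta=v+c\langle v,\delta'\rangle\delta'
\]
with nonzero vanishing cycles $\delta,\delta'$. Thus $\delta=\pm\sqrt c\,\delta'$. Since vanishing cycles generate, $H_1=\sqrt c\,H_1'$. Hence $J\cong J'$ as principally polarized abelian varieties over $K$. By Torelli's theorem over an arbitrary field \cite{Se}, the generic curves are isomorphic over $K$. This gives a birational map $f:\cC\dashrightarrow\cC'$ over $B$.

As $\cC'\to B$ is proper, $f$ is defined in codimension one. So $f^*\Omega'$ is regular on $\cC$. It is logarithmic, being a product of two logarithmic differentials. By Lemma \ref{family}(iii) it is a nonzero multiple of $\Omega$. The subfield $\C(U)$ of $\C(\cC)$ consists of the functions $\varphi$ with $d\varphi\wedge\Omega=0$. Therefore $f$ descends to a birational map $X\dashrightarrow X'$. This map sends the generic point of every curve on $U$ into $U'$.

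If it were undefined at $z\in U$, its inverse would contract a curve of $X'$ to $z$, and $\Omega'$ would vanish along that curve. But $\Omega'$ has no zeros. So $f$ is a morphism on $U$. The inverse image of $D'$ is a divisor on $U$ containing no curve, hence empty. The same holds for $f^{-1}$.
\end{proof}

Next we describe the maps $w$ of Definition \ref{elem} on the surfaces. The maps (E2) and (E3) are automorphisms of $\PP^1\times\PP^1$, and they generate all symmetries of the square $D$. The map (E1) gives another presentation of the same surface $X$, with the same sides $D_j$, in which
\[
E_i,\ E_j,\ G\quad\text{are replaced by}\quad F-E_i,\ F-E_j,\ F+G-E_i-E_j .
\]
A $q$-middle convolution does the same with $F$ and $G$ exchanged, for $i\in I_1$ and $j\in I_3$.

If $|I_4|=1$, then $D_4$ can be contracted. The result is a blow-up of the plane with coordinates $(1:x:(x-b)y)$ at $|I_1|$, $|I_2|+1$ and $|I_3|$ points on the sides of the coordinate triangle. The extra point is $(1:b:0)$, and its multiplicity is $m-n$. Each side carries at least two points, because $D$ is negative definite. The surface $X$ is recovered by blowing up one corner, and (E4) permutes the corners cyclically.

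In each case $w$ is an isomorphism $U_s\to U_{s'}$ taking $B_s$ to $B_{s'}$, where $(\alpha',s')$ is read off from the new presentation. In particular $\alpha'$ is ample. The map $s\mapsto s'$ is an isomorphism of tori $T\to T'$.

\begin{prop}\label{factor}
There is a finite set of words, depending only on $\alpha$ and $\alpha'$, such that every isomorphism $f:U_s\to U_{s'}$ taking $B_s$ to $B_{s'}$ is given by one of them, up to a scaling. In particular $s'=w(s)$ for that word $w$.
\end{prop}

\begin{proof}
Contracting $D$ and $D'$ gives normal analytic surfaces, which are the one-point compactifications of $U$ and $U'$. So $f$ extends to them, and hence to their minimal resolutions. The minimal resolution is obtained from $X$ by contracting $(-1)$-curves in $D$ as long as possible. After applying (E2), (E3) and (E4), each of the two types is in one of three cases.
\begin{itemize}
\item All $|I_j|\ge2$. Then $X$ is minimal, with four boundary components.
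\item $|I_4|=1$ and each side of the triangle carries at least three points. Then the triangle is minimal, and $X$ is its blow-up at one corner. By (E4) we may choose this corner freely.
\item $|I_2|=|I_4|=1$. Contracting $D_2$ and $D_4$ leaves a cycle of two curves, at most one of which is a $(-1)$-curve. The minimal boundary has two components or one, and $X$ is recovered by blowing up all its nodes, once or twice respectively.
\end{itemize}
The two types are in the same case. So we may assume that $f$ extends to an isomorphism $X\to X'$, and then, using (E2) and (E3), that $f(D_j)=D'_j$ for all $j$.

Write $f^*F'=aF+bG-\sum c_iE_i$. The coefficients are nonnegative, and
\[
\sum_{I_1}c_i=\sum_{I_3}c_i=b,\qquad\sum_{I_2}c_i=\sum_{I_4}c_i=a-1,\qquad\sum c_i^2=2ab .
\]
If $c_i+c_j>b$ for some $i\in I_2$, $j\in I_4$, an addition lowers $a$ and keeps $b$. If $c_i+c_j>a$ for some $i\in I_1$, $j\in I_3$, a $q$-middle convolution lowers $b$ and keeps $a$. When neither is possible,
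\[
2ab=\sum c_i^2\le ab+(a-1)b .
\]
Then $b=0$ and $f^*F'=F$.

Now $f^*G'=aF+G-\sum c_iE_i$, with $c_i=0$ on $I_1\cup I_3$, $\sum_{I_2}c_i=\sum_{I_4}c_i=a$ and $\sum c_i^2=2a$. So every $c_i$ is $0$ or $1$. If $a>0$, an addition lowers $a$ by one and keeps $F$. We reach $f^*G'=G$, and then $f$ is a scaling.

At the start of this reduction, $f^*F'$ and $f^*G'$ have square zero and prescribed intersection with $\beta$. By the Hodge index theorem they lie in a finite set. Hence the length of the word is bounded.
\end{proof}

\section{$q$-difference equations at roots of unity}

In this section $s$ is generic, and $q$ is either transcendental or a root of unity. We construct the Schlesinger transformations and relate them to the curves of Section 2.

Let $\cA$ be the algebra generated by $x^{\pm1},y^{\pm1}$ with $yx=qxy$. To a matrix $A$ we attach the $\cA$-module $V_A$. It is the $\C(x)$-vector space whose basis is the set of entries of a column $u$, with $yu=Au$. Two matrices are rationally gauge equivalent exactly when their modules are isomorphic.

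A \emph{lattice} in such a module $V$ is a vector bundle $\cE$ on $\PP^1$ with generic fibre $V$. Conditions (a) and (b) of Definition \ref{type} involve only local bases, so they make sense for lattices. Then $M_s$ classifies the pairs $(V,\cE)$ of type $(\alpha,s)$ in which $\cE$ is a trivial bundle.

For $i\in I_1,I_2,I_3,I_4$ respectively, change one stalk of $\cE$ to
\begin{equation}\label{mod}
(y-s_i)\cE_0+x\cE_0,\qquad (y\cE)_{s_i},\qquad (y-s_i)\cE_\infty+x^{-1}\cE_\infty,\qquad (y^{-1}\cE)_{qs_i}.
\end{equation}
The new lattice has the same spectral type. The exponent $s_i$ is replaced by $q^{e_i}s_i$, and the degree drops by $m_i$. These operations are invertible and commute. We define $S_\lambda$ by applying the $i$-th operation $\lambda_i$ times for each $i$. It is defined on the open subset of $M_s$ where the new bundle is trivial. The vectors $1_{I_1}-1_{I_3}$ and $1_{I_2}-1_{I_4}$ replace $\cE$ by $x\cE$ and $y\cE$, which amounts to a scaling. So $S_\lambda$ depends only on $\lambda\in\Lambda$.

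Suppose that $q$ has odd order $N$, where $N=1$ is allowed. Put $\mathsf x=x^N$ and $\mathsf y=y^N$. The \emph{spectral curve} $h_N(A)$ is defined by the polynomial
\begin{equation}\label{spec}
\prod_{i\in I_4}(\mathsf x-s_i^N)^{m_i}\cdot\det\bigl(\mathsf y-A(q^{N-1}x)\cdots A(qx)A(x)\bigr).
\end{equation}
It depends only on $V_A$, so every $S_\lambda$ preserves it.

\begin{prop}\label{root}
$M_s$ is irreducible of dimension $2g$. If $q$ has odd order $N$, the following hold.
\begin{itemize}
\item[\rm(i)] $h_N$ is a flat morphism $M_s\to B_{s^N}$. Its nonempty fibres are integral of dimension $g$.
\item[\rm(ii)] The generic fibre is an open subset of a $J$-torsor, on which $S_{N\lambda}$ is the translation by $-\lambda$.
\item[\rm(iii)] For every prime divisor $\Delta\subset B_{s^N}$, the scheme $h_N^{-1}(\Delta)$ is a nonempty prime divisor.
\end{itemize}
\end{prop}

\begin{proof}
The algebra $\cA$ is Azumaya of degree $N$ over the torus with coordinates $\mathsf x,\mathsf y$. We extend it to $U=U_{s^N}$. For $i\in I_1,I_2,I_3,I_4$ respectively, let $(v_i,v_i')$ be
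\[
\bigl(x,\ x^{-1}(y-s_i)\bigr),\quad \bigl(y,\ y^{-1}(x-s_i)\bigr),\quad\bigl(x^{-1},\ x(y-s_i)\bigr),\quad\bigl(y^{-1},\ (x-s_i)y\bigr).
\]
Take $i\in I_1$; the other cases are alike. We have $v_i'v_i-qv_iv_i'=(q-1)s_i$. The elements $v_i^N=\mathsf x$ and $(v_i')^N=(\mathsf y-s_i^N)/\mathsf x$ are coordinates on the union of the torus and $E_i\setminus D$. Over this chart, $v_i$ and $v_i'$ generate a free algebra of rank $N^2$. It is a quantum torus where $v_i$ or $v'_i$ is invertible. At the origin it has a simple module of dimension $N$, generated by a vector killed by $v_i'$. So it is Azumaya, and we obtain an Azumaya algebra $\cA_U$ on $U$.

Push a lattice $\cE$ forward to the $\mathsf x$-line and complete at a point. The result splits according to the values of $\mathsf y$ in $\PP^1$. Conditions (a) and (b) say the following. The summand at the $i$-th blown-up point is stable under $v_i$ and $v_i'$, and the cokernel of $v_i$ on it has length $m_i$. All other summands lie over the torus and are stable under $\cA$.

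Thus a lattice of type $(\alpha,s)$ is a pure one-dimensional $\cA_U$-module with complete support. Its rank on each component of the support is divisible by $N$, and its rank over the $\mathsf x$-line is $Nm$. By \eqref{gen}, the support is a single curve $C\in B_{s^N}$ and the rank on it is $N$. This curve is $h_N(A)$. Conversely, a torsion-free $\cA_U|_C$-module of rank $N$ gives a lattice of type $(\alpha,s)$, because $C\cdot E_i=m_i$.

An Azumaya algebra on a curve over an algebraically closed field splits \cite{Gr}. A splitting bundle deforms with the curve, as $H^2(\cO_C)=0$. So $\cA_U$ splits on $\cC$ locally in the \'etale topology of $B_{s^N}$. By Morita equivalence, $M_s$ is then, \'etale locally on the base, an open subset of the relative moduli space of torsion-free sheaves of rank one and fixed degree. For integral curves on a smooth surface this space is flat over the base, with integral fibres of dimension $g$ \cite{AIK}. This gives (i) and the first part of (ii). The operation \eqref{mod} multiplies the $i$-th summand by $v_i$. Since $v_i^N$ is a local equation of $E_i$, its $N$-th power is the twist by $\cO(-E_i)$. This proves (ii).

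Now take $N=1$. On each curve $C$, a general line bundle $\mathcal L$ of degree $g-1+m$ has $H^0(\mathcal L(-F))=0$, so its direct image on the $x$-line is trivial. Hence $h_1$ is onto, and $M_s$ is nonempty and irreducible of dimension $2g$. A general fibre of $h_1$ is the complement of an irreducible theta divisor. Therefore a unit on $M_s$ is constant on the fibres and descends to a unit on $B_s$. So $M_s$ has only constant units.

Recall that $M_s$ does not depend on $q$. For any $N$, the pull-back of an equation of $\Delta$ is nonconstant, so it vanishes somewhere. With (i) this gives (iii).
\end{proof}

By (ii), $S_\lambda$ is birational for $q=1$. Apply this to a basis of $\Lambda$. By openness, all $S_\lambda$ are birational when $q$ is transcendental, and when $q$ is a root of unity outside a finite set.

\begin{prop}\label{equiv}
Let $w$ be a word taking $(\alpha,s)$ to $(\alpha',s')$.
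\begin{itemize}
\item[\rm(i)] $w$ induces a birational map $M_s\dashrightarrow M_{s'}$.
\item[\rm(ii)] If $q$ has odd order $N$, then $h_N(wA)=w(h_N(A))$, where $w$ on the right is taken for the exponents $s^N$.
\item[\rm(iii)] If $q$ is transcendental, gauge equivalent points of $M_s$ are equal, and $w\circ S_\lambda=S_{w\lambda}\circ w$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $w$ is elementary.

(i) The type of $A'$ is immediate for (E1), (E2) and (E4). For (E3), the values of $A'$ at $0$ and $\infty$ are $L$ and $L-QA_\infty^{-1}P$. These are the matrices in minimal realizations of $A$ and $A^{-1}$, so they are diagonalizable with the required eigenvalues. Also
\[
A'^{-1}=L^{-1}-L^{-1}Q\,(x^{-1}-A(0))^{-1}PL^{-1}.
\]
As $h_1(A)$ is integral, $A(x)$ has no constant left or right eigenvector. So $Q$ kills no right eigenvector of $A_\infty$ or $A(0)$, and $P$ kills no left one. The residues of $A'$ and $A'^{-1}$ therefore have the required ranks. In each case $A$ can be recovered from $A'$, and $\dim M_s=\dim M_{s'}$.

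(ii) For (E1) and (E2) this follows from \eqref{spec}. For (E3), let $\cN$ be the $\cA$-module generated by columns $u,u'$ with relations
\[
yu=A_\infty u+Pu',\qquad xu'=Qu+Lu' .
\]
Its localization to $\C(x)$ is $V_A$. The pair $(\hat x,\hat y)=(y^{-1},x)$ also satisfies $\hat y\hat x=q\hat x\hat y$, and the localization to $\C(\hat x)$ is $V_{A'}$.

For (E4), we first twist by the scalar $x-b$, and let $\cN$ have the relation $yu=(A_0+A_1x)u$. With $(\hat x,\hat y)=(yx^{-1},x^{-1})$ and $u'=xu$, this reads $\hat yu'=A_0^{-1}(\hat x-A_1)u'$. A further scalar twist gives $A'$.

In both cases the two spectral curves are the unique components of the support of $\cN$ that dominate the $x^N$-line and the $\hat x^N$-line. The first curve dominates both lines, so they coincide.

(iii) Suppose that $A,\widetilde A\in M_s$ and $R(qx)A(x)=\widetilde A(x)R(x)$ with $R\in\mathrm{GL}_m(\C(x))$. Each spiral $cq^\Z$ contains at most one pole of $A^{\pm1}$. The matrices $R^{\pm1}$ are regular near both ends of the spiral, and the relation propagates this to the whole spiral. At $0$ and $\infty$, distinct eigenvalues do not differ by a power of $q$, so the leading terms of $R^{\pm1}$ have order zero. Hence $R$ is constant.

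It remains to show that, for generic $A$, the module $V_{A'}$ depends only on $V_A$. This is clear for duality. It is also clear for scalar twists, since the twist by $x-b$ depends only on $bq^\Z$. For (E3) and (E4), note that $V_A$ and $V_{A'}$ have no proper nonzero subspace stable under the shift. Such a subspace would specialize to almost all roots of unity, where the spectral curve is integral.

A nonzero $\C[x]$-torsion $\cA$-module contains a module $\cA/\cA(x-c)$, which has rank one over $\C[\hat x^{\pm1}]$. Since $V_{A'}$ is irreducible of rank at least two, $\cN$ has no nonzero $\C[x]$-torsion subquotient. So $\cN$ is simple and embeds in its localization to $\C(x)$. Any two nonzero $\cA$-submodules of this localization span it over $\C(x)$, and hence intersect. Thus $\cN$ is its unique simple submodule, and is determined by $V_A$.
\end{proof}

\section{Algebraic relations between $q$-Painlev\'e transcendents}

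We can now prove the theorems stated in the introduction. An algebraic relation between solutions is specialized to roots of unity, where it becomes a subvariety invariant under a translation of Jacobians. Theorem \ref{A} follows by showing that this subvariety comes from an isomorphism of surfaces. Theorem \ref{B} uses the same specialization, and Theorem \ref{Cl} is a consequence of Theorem \ref{A}.

\subsection{Proof of Theorem \ref{A}}

Let $A^{(1)},\dots,A^{(r)}$ be generic solutions of $q$-Painlev\'e systems with directions $\tau^{(j)}$. From now on $s^{(j)}$ denotes the exponents at time $t$, and $M^{(j)}=M_{s^{(j)}}$. Let $\mathbf Z(t)\subset\prod M^{(j)}$ be the Zariski closure of $(A^{(1)},\dots,A^{(r)})$ over $\C(t)$, and let $Z$ be a geometric component of it. Then $Z$ dominates each factor, and
\begin{equation}\label{inv}
(S_{\tau^{(1)}},\dots,S_{\tau^{(r)}})\,\mathbf Z(t)=\mathbf Z(qt).
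\end{equation}

All these data are defined over a finite extension $k_0$ of $k(t)$, where $k\subset\C$ is finitely generated and contains $q$. Let $k_1$ be the algebraic closure of $\Q(q)$ in $k_0$. Choose integral schemes of finite type over $\Z$,
\[
\mathcal S\to\mathcal S_1\to\mathcal S_0\subset\mathrm{Spec}\,\Z[q^{\pm1}],
\]
with function fields $k_0$, $k_1$, $\Q(q)$. We take the first map smooth and onto with geometrically irreducible fibres, and the second finite \'etale.

After shrinking, our varieties extend to flat families over $\mathcal S$ with geometrically integral fibres, and the exponents give flat maps $\mathcal S\to\mathcal S_1\times T^{(j)}$. The \emph{specialization at} $\xi\in\mathcal S_1$ is the restriction to the geometric generic point of the fibre of $\mathcal S$ over $\xi$. At every $\xi$ the exponents are generic.

We also arrange that \eqref{inv} specializes, and that $S_\lambda$ is birational for generic exponents over every point of $\mathcal S_0$ when $\lambda$ runs through a basis of $\Lambda$. The exponents $sq^\lambda$ are again generic, so by composition every $S_\lambda$ then specializes to a birational map. When finitely many further varieties or maps are introduced, we enlarge $k_0$ and shrink again without comment.

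We use the points $\xi$ of characteristic zero at which $q$ has order $N=\ell p$, where $\ell$ and $p$ are primes. By \emph{almost all $\xi$} we mean all such points with $\ell$ sufficiently large and $p$ sufficiently large in terms of $\ell$. Such a point has a reduction $\bar\xi\in\mathcal S_1$ of characteristic $p$, at which $q$ has order $\ell$.

At $\xi$, let $H:\prod M^{(j)}\to\prod B^{(j)}$ be the product of the maps $h_N$. A subvariety is \emph{vertical} if it is the inverse image of a closed subset under $H$.

\begin{lem}\label{frob}
Let $Y\subsetneq\prod M^{(j)}$ be a geometrically irreducible closed subvariety defined over $k_0$. For almost all $\xi$, the specialization $Y_\xi$ is not vertical.
\end{lem}

\begin{proof}
There is a discrete valuation ring $O$ and a map $\mathrm{Spec}\,O\to\mathcal S$ that sends the generic and closed points to the generic points of the fibres over $\xi$ and $\bar\xi$. On each $B^{(j)}$ we use a fixed set of coefficients of \eqref{spec} as coordinates. Then $H$ is defined over $O$.

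At $\bar\xi$, the product of $\ell p$ matrices in \eqref{spec} is the $p$-th power of the product of $\ell$ matrices. So each coefficient for $N=\ell p$ reduces to the $p$-th power of the same coefficient for $N=\ell$. Thus the reduction of $H$ is the product of the maps $h_\ell$, followed by the $p$-th power of each coordinate. The maps $h_\ell$ are flat in characteristic zero, and hence at $\bar\xi$ for large $p$. By the fibrewise criterion, $H$ is a flat morphism of $O$-schemes.

Suppose that $Y_\xi=H^{-1}(W)$ with $W$ reduced. By Proposition \ref{root}(i) this is an equality of schemes. Let $W_O$ be the closure of $W$ over $O$. Both $H^{-1}(W_O)$ and $Y_O$ are closed subschemes flat over $O$ with the same generic fibre, so they are equal. Hence the ideal of $Y_{\bar\xi}$ is generated by $p$-th powers.

But $Y_{\bar\xi}$ is integral. The maximal ideal $\mathfrak m$ of the local ring of $\prod M^{(j)}_{\bar\xi}$ at its generic point therefore satisfies $\mathfrak m=\mathfrak m^2$. So $\mathfrak m=0$, which contradicts the assumption that $Y$ is a proper subvariety.
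\end{proof}

Let $W$ be the closure of $H(Z_\xi)$. It dominates each $B^{(j)}$. Over its function field, let $\cG\subset\prod J^{(j)}$ be the identity component of the Zariski closure of the group generated by $(\tau^{(1)},\dots,\tau^{(r)})$. Each $\tau^{(j)}$ has infinite order by Lemma \ref{family}(ii), and each $J^{(j)}$ is geometrically simple. So $\cG$ maps onto each factor.

Iterating \eqref{inv} $N$ times shows that $Z_\xi$ is invariant under a power of $(S_{N\tau^{(j)}})_j$. By Proposition \ref{root}(ii), the closure of the generic fibre of $Z_\xi\to W$ in the torsor is invariant under $\cG$. In particular,
\begin{equation}\label{dich}
\text{if }\ \cG=\prod J^{(j)},\ \text{ then $Z_\xi$ is vertical.}
\end{equation}

In the rest of this subsection $r=2$, we write $M,M'$ for the two factors, and we assume $Z\ne M\times M'$.

\begin{lem}\label{graph}
For almost all $\xi$, the variety $W$ is the graph of an isomorphism $B\cong B'$, under which $J$ and $J'$ are isogenous over $K$. The generic fibre of $Z_\xi\to W$ is an open subset of a single $\cG$-orbit.
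\end{lem}

\begin{proof}
(i) By \eqref{dich} and Lemma \ref{frob}, $\cG\ne J\times J'$. So both projections of $\cG$ are isogenies, and $g=g'$. By Lemma \ref{jac}(iii), $W$ is generically finite over $B$ and over $B'$.

(ii) We show that the geometric generic fibre of $Z_\xi\to W$ has dimension $g$. Otherwise one of its components is, up to closure, the inverse image of a subvariety $\Sigma$ of positive dimension in the quotient of the torsor by $\cG$. This quotient is a torsor under a simple abelian variety of dimension $g$. Adding $\pm\Sigma$ to a proper irreducible subvariety raises its dimension, because its stabilizer is finite. So the sum $\Sigma-\Sigma+\dots+\Sigma$ with $2g+1$ terms is the whole quotient.

Let $Z^\circ\subset Z$ be the open set on which both projections are smooth. Consider the variety of chains
\[
Z^\circ\times_{M'}Z^\circ\times_MZ^\circ\times_{M'}\cdots\times_MZ^\circ\qquad(2g+1\text{ factors}),
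\]
with its map to $M\times M'$ given by the two ends. The closures of the images of its geometric components form a finite list, which is defined before specialization and commutes with it.

At $\xi$, the chains whose members all lie over the same general point of $W$ fill out a union of components, since $W$ is generically \'etale over $B$ and $B'$. By the previous paragraph about $\Sigma$, one of these components has dense image in $H^{-1}(W)$. This is a proper vertical subvariety, contrary to Lemma \ref{frob}.

(iii) Thus $Z$ is generically finite over $M$. Choose a proper closed subset $R\subset M$ over whose complement $Z\to M$ is finite \'etale, and apply Lemma \ref{frob} to its components. At almost all $\xi$, none of the prime divisors $h_N^{-1}(\Delta)$ of Proposition \ref{root}(iii) lies in $R_\xi$.

Let $\widetilde K$ be the algebraic closure of the function field of $W$ in that of $Z_\xi$. It is finite over $K$, and linearly disjoint over $K$ from the function field of $M_\xi$. So each valuation of $\widetilde K$ above $\Delta$ is the restriction of a valuation of $Z_\xi$ above $h_N^{-1}(\Delta)$. The latter is unramified over $K$, because $h_N^{-1}(\Delta)$ is reduced and not contained in $R_\xi$. It also has a centre on $Z_\xi$, hence on $M'_\xi$ and on $B'$.

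By purity of the branch locus and simple connectedness of the affine space $B$, we get $\widetilde K=K$. Moreover the coordinates of $B'$, as elements of $K$, have no poles on $B$. The same holds with the factors exchanged. So $W$ is the graph of an isomorphism, and the generic fibre of $Z_\xi\to W$ is geometrically irreducible.
\end{proof}

By Propositions \ref{torelli} and \ref{factor}, the isomorphism of Lemma \ref{graph} is induced by a word $w_\xi$ from a fixed finite set. In particular $s'^N=w_\xi(s)^N$ at $\xi$. After discarding finitely many $\xi$, we may assume that every word which occurs does so for infinitely many $\xi$.

\begin{lem}\label{expo}
For every word $w$ that occurs, $s'=w(s)q^\lambda$ with $\lambda\in\Lambda'$.
\end{lem}

\begin{proof}
The point $\rho=s'/w(s)$ of $T'(k_0)$ is constant on infinitely many fibres of $\mathcal S\to\mathcal S_1$, so it lies in $T'(k_1)$. If $\tilde w$ also occurs, then $w(s)/\tilde w(s)\in T'(k_1)$. Since $s$ is generic, $w$ and $\tilde w$ define the same homomorphism of tori. So $\rho$ is independent of $w$, and $\rho^N=1$ at almost all $\xi$.

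Let $z$ be a coordinate of $\rho$. An irreducible curve in $(\C^*)^2$ with infinitely many torsion points is a torsion coset \cite{La}. Hence $z^a=\omega q^b$, with $a\ge1$, $\gcd(a,b)=1$ and $\omega$ a root of unity. When $q$ has order $N$, each of the $a$ solutions $z$ of this equation is a value at a geometric point of $\mathcal S_1$. They are thus all $N$-th roots of unity, so $a\mid N$ and $\omega^N=1$. As $\ell$ and $p$ are arbitrarily large primes, $a=1$ and $\omega=1$.
\end{proof}

These lemmas lead to the first theorem.

\medskip
\noindent\textbf{Theorem \ref{A}} (algebraic relations). \emph{If generic solutions $A,A'$ of $\cP,\cP'$ are algebraically dependent over $\C(t)$, then $A'=\psi(A)$ for a standard transformation $\psi$.}

\begin{proof}
Let $\xi_0\in\mathcal S_1$ be a point of characteristic zero at which $q$ has large prime order $\ell$. For each large $p$ there is a point $\xi$, at which $q$ has order $\ell p$, that has a common reduction $\bar\xi$ with $\xi_0$ in characteristic $p$. There are only finitely many words. So we can fix a word $w$ such that, for infinitely many $\xi_0$, we have $w_\xi=w$ for infinitely many $p$.

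With $\lambda$ as in Lemma \ref{expo}, the map $\psi=S_\lambda\circ w$ is a standard transformation from $\cP$ to $\cP'$. Replace $A'$ by $\psi^{-1}(A')$. Then $\cP'=\cP$, and we must show that $Z$ is the diagonal.

At the chosen points $\xi$, Proposition \ref{equiv}(ii) shows that $W$ is now the diagonal of $B\times B$. The group $\cG$ comes from $(\tau,\tau)$, so it is the diagonal of $J\times J$. By Lemma \ref{graph}, $Z_\xi$ is the graph of a translation by an element of $J(K)=\Lambda$. Therefore $Z$ is the graph of a birational map $\chi$ of $M$, and
\[
\chi=S_{\ell p\,\lambda_p}\quad\text{at $\xi$, and hence at $\bar\xi$,}
\]
for some $\lambda_p\in\Lambda$.

Fix one of the chosen $\xi_0$. At $\xi_0$, the map $\chi$ preserves $h_\ell$ modulo infinitely many primes, so it preserves $h_\ell$. By \eqref{inv} it commutes with a power of $S_{\ell\tau}$, hence with a dense group of translations of the generic fibre. So it is itself a translation: $\chi=S_{\ell\lambda_0}$ at $\xi_0$, for some $\lambda_0\in\Lambda$. It follows that $S_{\ell(\lambda_0-p\lambda_p)}$ is the identity at $\bar\xi$.

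For large $p$, Lemma \ref{family}(i),(ii) and Proposition \ref{root}(i),(ii) hold at $\bar\xi$. Indeed, the vanishing of $H^1(\beta-D)$ and the smoothness of the general curve spread out from characteristic zero, and the rest of their proofs works in any characteristic other than $\ell$. Therefore $\lambda_0=p\lambda_p$ in the lattice $\Lambda$.

This holds for infinitely many $p$, so $\lambda_0=0$. Thus $\chi$ is the identity at infinitely many $\xi_0$. The fibres over these points are dense in $\mathcal S$, so $\chi$ is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We return to an arbitrary number of solutions.

\medskip
\noindent\textbf{Theorem \ref{B}} (algebraic independence). \emph{Generic solutions $A^{(1)},\dots,A^{(r)}$, no two of which are related by a standard transformation, generate a field of transcendence degree $2g_1+\dots+2g_r$ over $\C(t)$.}

\begin{proof}
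By Theorem \ref{A}, $Z$ dominates $M^{(i)}\times M^{(j)}$ for all $i\ne j$. So at almost all $\xi$, the variety $W$ dominates $B^{(i)}\times B^{(j)}$. If $J^{(i)}$ and $J^{(j)}$ were isogenous over the geometric generic point of $W$, fixing a general point of $B^{(i)}$ would contradict Lemma \ref{jac}(iii) for $B^{(j)}$.

The $J^{(j)}$ are therefore simple and pairwise non-isogenous. An abelian subvariety of their product that maps onto each factor is the whole product. By \eqref{dich}, $Z_\xi$ is vertical for almost all $\xi$. Lemma \ref{frob} now gives $Z=\prod M^{(j)}$.
\end{proof}

\subsection{Proof of Theorem \ref{Cl}}

It remains to decide which basic types are related by words.

\begin{lem}\label{diag}
Two basic types are related by a word if and only if their diagrams are isomorphic.
\end{lem}

\begin{proof}
Order each $I_j$, and let $i_j$ be its first element. The classes
\[
G-E_{i_1}-E_{i_3},\qquad F-E_{i_2}-E_{i_4},\qquad E_i-E_{i'}\quad(\text{$i'$ the successor of $i$ in some }I_j)
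\]
form a basis of the lattice orthogonal to $D_1,\dots,D_4$. Their intersection matrix is minus the Cartan matrix of the graph underlying the diagram. If the multiplicities decrease in each $I_j$, the coefficients of $\beta$ in this basis are the weights. If moreover $\alpha$ is basic, $\beta$ has nonnegative intersection with every basis element. That is, $\beta$ lies in the closed fundamental chamber.

A change of ordering, or an addition, replaces the basis by its image under the Weyl group. The transformations (E2) and (E3) carry the basis to itself.

If $|I_4|=1$, put the point $(1:b:0)$ first on its side of the triangle. The basis then consists of the differences of consecutive exceptional classes on the three sides, and the class of a line minus the three first exceptional classes. This description is symmetric in the sides. So (E4) also preserves the basis, for suitable orderings.

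The closed fundamental chamber meets each Weyl group orbit at most once. Hence two basic types related by a word have isomorphic diagrams.

Conversely, $\beta^2>0$ shows that the diagram is not a chain. If it has two branch vertices, an isomorphism of diagrams is a symmetry of the square, and is realized by (E2) and (E3). If it has one, we may assume $|I_4|=1$ for both types, and an isomorphism permutes the sides of the triangle. The cyclic permutations are realized by (E4), with $c$ of maximal multiplicity. A transposition is realized by the symmetry of the square that exchanges $D_1$ and $D_3$.
\end{proof}

\noindent\textbf{Theorem \ref{Cl}} (classification). \emph{Every birational equivalence over $\C(t)$ between two $q$-Painlev\'e systems is a standard transformation. Two basic types give birationally equivalent systems, for suitable exponents and directions, if and only if their diagrams are isomorphic as weighted graphs.}

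\begin{proof}
Let $\chi(t):M_{st^\tau}\dashrightarrow M_{s't^{\tau'}}$ be birational with $\chi(qt)\circ S_\tau=S_{\tau'}\circ\chi(t)$. If $A$ is a generic solution of the first system, then $\chi(A)$ is a generic solution of the second. By Theorem \ref{A}, $\chi(A)=\psi(A)$ for a standard transformation $\psi$. As $A$ is a generic point, $\chi=\psi$.

The second statement follows from this, Lemma \ref{diag} and Proposition \ref{equiv}.
\end{proof}

\end{document}
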